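\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Construction of Universal Cycles for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Johnson proved that there is a cyclic word of length $n!$ on $n+1$ letters
whose intervals of length $n$ exhibit all $n!$ relative orders of $n$ distinct
integers. This had been conjectured by Chung, Diaconis and Graham. We give a
short proof by an explicit recursion on words. The idea is to keep the cycle in
two pieces whose lengths are coprime to $n$.
\end{abstract}

\section{Introduction}

A \emph{universal cycle}, or \emph{ucycle}, for a family of combinatorial
objects is a cyclic word whose intervals of some fixed length represent the
members of the family, once each. Chung, Diaconis and Graham \cite{CDG}
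introduced this notion, taking as their model the de Bruijn cycles \cite{dB},
for which the family consists of the binary words of a given length.

Our family is the set $S_n$ of permutations of $\{1,2,\dots,n\}$. Two words
$a_1\dots a_n$ and $b_1\dots b_n$, each made up of distinct integers, are
\emph{order-isomorphic} if $a_i<a_j$ holds exactly when $b_i<b_j$. A word
represents the permutation to which it is order-isomorphic. For instance, the
cyclic word $012032$ is a ucycle for $S_3$, since its intervals represent
$123$, $231$, $213$, $132$, $321$ and $312$ in turn.

For $n\geq3$ a ucycle for $S_n$ needs at least $n+1$ letters. With only $n$,
each interval would be a rotation of the previous one, and at most $n$
permutations would appear. Chung, Diaconis and Graham showed that $6n$ letters
are enough and conjectured that $n+1$ are. Johnson \cite{Jo} proved this.

\begin{theorem}[Johnson]
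For every $n\geq3$ there is a cyclic word of length $n!$ with letters in
$\{0,1,\dots,n\}$ which has exactly one interval order-isomorphic to each
permutation in $S_n$.
\end{theorem}

Johnson's proof joins $(n-1)!$ cycles of length $n$ along a tree in an
auxiliary graph. The tree is found by an induction which maintains seven
properties and starts from a tree on 24 vertices for $n=5$; the cases $n=3$ and
$n=4$ are settled by examples. We know of no other proof. The greedy
construction of Gao, Kitaev, Steiner and Zhang \cite{GKSZ} and the Eulerian
construction of Kirsch, Lidick\'y, Sibley and Sprangel \cite{KLSS} give ucycles
for $S_n$, but over larger alphabets. Simple constructions are also known for
\emph{shorthand} ucycles \cite{HRW,RW}, in which a permutation is represented
by its first $n-1$ entries rather than by relative order.

We prove Theorem 1 by working directly with words, so that there is no tree to
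find and no graph to prove connected. We share the permutations between two
cyclic words, of lengths $n+1$ and $n!-n-1$. Both lengths are coprime to $n$.
Because of this, repeating each word $n$ times and inserting a new largest
letter after every $n$ letters gives two cyclic words which share the
permutations in $S_{n+1}$. Two substitutions then put the new pair into the
same form as the old.

Several ingredients come from earlier work. Our starting words, for $n=3$ and
$n=4$, are taken from Johnson's examples and are verified here. His induction
also adds an extreme letter to $n$ copies of the previous stage, and also
changes the representatives of a few rotation classes. Placing the largest
letter at regular intervals is a feature of the shorthand cycles of Ruskey and
Williams \cite{RW} and of Holroyd, Ruskey and Williams \cite{HRW}. Running two
coprime periods against each other is the usual way to form a product of
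ucycles (see Diaconis and Graham \cite{DG}), and splicing cyclic words at a
common interval is standard. What is new is the division into two words of
coprime-to-$n$ length, and the observation that this division reproduces
itself.

The proof is in the next section. In the last section we state the recursion
compactly and give an example.

\section{A Recursive Construction}

We begin with some notation. Juxtaposition of words and letters denotes
concatenation, and $(w)$ is the word $w$ read cyclically. An \emph{interval} is
a block of consecutive letters, which in a cyclic word may wrap around the end.
For an ordinary or cyclic word $X$, let $I_k(X)$ be the multiset of its
intervals of length $k$. Let $R(w)$ be the multiset of rotations of $w$. We add
and subtract multisets by adding and subtracting multiplicities. A multiset of
words of length $n$ is \emph{complete} if it consists of $n!$ words, one
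order-isomorphic to each permutation in $S_n$.

We shall change cyclic words by substitution. Suppose that $u$ and $v$ are
words of length at least $k-1$ which agree in their first $k-1$ letters and in
their last $k-1$ letters. If $X'$ is obtained from a cyclic word $X$ by
replacing one occurrence of $u$ with $v$, then
\begin{equation}\label{sub}
I_k(X')=I_k(X)-I_k(u)+I_k(v).
\end{equation}
This holds because an interval of length $k$ which is not contained in the
replaced part meets that part only within its first $k-1$ and last $k-1$
letters.

\begin{proof}[Proof of Theorem 1]
The case $n=3$ was checked in the introduction. For $n\geq4$ we prove the
following statement by induction in Steps 1 to 4, and deduce the theorem from
it in Step 5.

\medskip
\noindent
\emph{There are an ordering $c=c_1c_2\dots c_n$ of $\{0,1,\dots,n-1\}$ and a
cyclic word $Y$ over $\{0,1,\dots,n\}$ such that, with
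\[
Z=(c\,n),\qquad s=c_2\dots c_n,\qquad p=c_1\dots c_{n-1},
\]
the multiset $I_n(Y)+I_n(Z)$ is complete and $sp$ is an interval of $Y$.}

\vskip5mm
\noindent
\emph{Step 1:} The case $n=4$

Take $c=2301$, so that $Z=(23014)$, and take
\[
Y=(3012304210342130214).
\]
This begins with $sp=301230$. The table lists the 19 intervals of $Y$ followed
by the 5 intervals of $Z$, each above the permutation it represents. Every
element of $S_4$ appears once.
\[
\begin{array}{cccccccc}
3012&0123&1230&2304&3042&0421&4210&2103\\
4123&1234&2341&2314&3142&1432&4321&3214\\ \hline
1034&0342&3421&4213&2130&1302&3021&0214\\
2134&1342&3421&4213&3241&2413&4132&1324\\ \hline
2143&1430&4301&2301&3014&0142&1423&4230\\
2143&2431&4312&3412&3124&1243&1423&4231
\end{array}
\]

Now suppose that $c$ and $Y$ have been found for some $n\geq4$. In Steps 2 to 4
we write $z$ for the new letter $n+1$, and $I$ for $I_{n+1}$.

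\vskip5mm
\noindent
\emph{Step 2:} Inserting the new letter

Let $X=(x_1\dots x_L)$ be either $Y$ or $Z$, with subscripts read modulo $L$.
The length $L$ is $n!-n-1$ or $n+1$, and so is coprime to $n$. Form a cyclic
word $X^*$ by writing out $x_1\dots x_L$ a total of $n$ times, cutting the
result into $L$ blocks of length $n$, and putting $z$ after each block.

The $j$th copy of $z$ follows $x_{jn}$, and $jn$ runs through all residues
modulo $L$ as $j$ runs from $1$ to $L$. Hence the copies of $z$, each taken
with the $n$ letters on either side of it, read
\begin{equation}\label{gap}
x_{t-n+1}\dots x_t\;z\;x_{t+1}\dots x_{t+n},
\end{equation}
once for each $t$ modulo $L$. Every interval of length $n+1$ in $X^*$ contains
exactly one $z$. For each $0\leq i\leq n$, those with $i$ letters before the
$z$ are therefore
\[
x_{t-i+1}\dots x_t\;z\;x_{t+1}\dots x_{t+n-i},
\]
once for each $t$. In other words, $I(X^*)$ is obtained by inserting $z$ into
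each member of $I_n(X)$ in each of the $n+1$ possible places.

The letter $z$ is larger than all the others, and a permutation in $S_{n+1}$ is
specified by the position of its largest entry and the relative order of the
rest. It follows that $I(Y^*)+I(Z^*)$ is complete.

\vskip5mm
\noindent
\emph{Step 3:} Joining the two words

Since $sp$ is an interval of $Y$, we see from \eqref{gap} that $szp$ is an
interval of $Y^*$. The first block of $Z^*$ is $c$, so we may write
\[
Z^*=(c\,z\,b_1\,z\,b_2\,z\dots b_n\,z),
\]
where the $b_i$ are the remaining blocks. In particular,
\[
b_1=n\,c_1\dots c_{n-1},\qquad b_2=c_n\,n\,c_1\dots c_{n-2}.
\]
Let $J$ be the cyclic word obtained from $Y^*$ by replacing $szp$ with
\[
v=s\,z\,b_1\,z\,b_2\,z\dots b_n\,z\,p.
\]
Both $szp$ and $v$ begin with the $n$ letters $sz$ and end with the $n$ letters
$zp$, so \eqref{sub} applies with $k=n+1$.

The word $c_1vc_n=c\,z\,b_1\,z\dots b_n\,z\,c$ runs once around $Z^*$ and then
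repeats its first $n$ letters, so $I(c_1vc_n)=I(Z^*)$. Likewise
$c_1szp\,c_n=czc$, and $I(czc)=R(cz)$. In both cases the first interval is $cz$
and the last is $zc$. Thus
\[
I(v)=I(Z^*)-\{cz,zc\},\qquad I(szp)=R(cz)-\{cz,zc\},
\]
and \eqref{sub} gives
\begin{equation}\label{join}
I(J)=I(Y^*)+I(Z^*)-R(cz).
\end{equation}

\vskip5mm
\noindent
\emph{Step 4:} Splitting off a new short word

Let $c'=c_n\,n\,c_1\dots c_{n-1}$ and $Z'=(c'z)$. The word $c'$ is a rotation
of $c\,n$, and so is an ordering of $\{0,1,\dots,n\}$. Deleting its first
letter gives $s'=b_1$, and deleting its last letter gives $p'=b_2$. Hence $J$
has the interval $s'zp'$. Let $Y'$ be obtained from $J$ by replacing this
interval with $s'p'$.

The intervals of length $n+1$ in $s'zp'$ are those of $Z'$ which contain $z$,
and the ones in $s'p'$ are the rotations of $c'$ other than $c'$ itself. That
is,
\[
I(s'zp')=I(Z')-\{c'\},\qquad I(s'p')=R(c\,n)-\{c'\}.
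\]
As $s'$ and $p'$ have length $n$, we may use \eqref{sub} again. Together with
\eqref{join} it gives
\[
I(Y')+I(Z')=I(Y^*)+I(Z^*)-R(cz)+R(c\,n).
\]
Both $n$ and $z$ exceed every letter of $c$, so each rotation of $c\,n$ is
order-isomorphic to the corresponding rotation of $cz$. By Step 2, therefore,
$I(Y')+I(Z')$ is complete. Also $Y'$ is a word over $\{0,1,\dots,n+1\}$ with
the interval $s'p'$. So $c'$ and $Y'$ satisfy the statement for $n+1$, and the
induction is finished.

\vskip5mm
\noindent
\emph{Step 5:} Obtaining a universal cycle

Given $c$ and $Y$ as in the statement, let $U$ be obtained from $Y$ by
replacing one occurrence of $s$ with $s\,n\,c=s\,n\,c_1\,s$. This word runs
once around $Z$ and then repeats its first $n-1$ letters, so
$I_n(s\,n\,c)=I_n(Z)$. It begins and ends with $s$, and $I_n(s)$ is empty. By
\eqref{sub} with $k=n$,
\[
I_n(U)=I_n(Y)+I_n(Z).
\]
This multiset is complete, so $U$ is a ucycle for $S_n$ over
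$\{0,1,\dots,n\}$.
\end{proof}

\section{Remarks on the Construction}

Steps 3 and 4 can be carried out together. To pass from $n$ to $n+1$, form
$Y^*$, make the single substitution
\[
s\,z\,p\ \longrightarrow\ s\,z\,b_1\,b_2\,z\,b_3\,z\dots b_n\,z\,p,
\]
and replace $c$ with $c_n\,n\,c_1\dots c_{n-1}$.

For example, with the words of Step 1 we have
\[
Z^*=(2301\,5\,4230\,5\,1423\,5\,0142\,5\,3014\,5),
\]
while $Y^*$ has length 95. The substitution is
\[
301\,5\,230\ \longrightarrow\ 301\,5\,4230\;1423\,5\,0142\,5\,3014\,5\,230.
\]
It produces a word $Y'$ of length 114, which shares the 120 permutations in
$S_5$ with $Z'=(142305)$.

Johnson also used the freedom in the choice of his tree to give a lower bound
on the number of ucycles for $S_n$ over $\{0,1,\dots,n\}$. Our recursion, as
described, constructs one ucycle for each $n$, and we have not tried to recover
that bound.

\begin{thebibliography}{9}
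\bibitem{CDG} Chung,~F., Diaconis,~P., Graham,~R. (1992) Universal cycles for
  combinatorial structures. \emph{Discrete Math.} {\bf 110} 43--59.
\bibitem{dB} de Bruijn,~N.\,G. (1946) A combinatorial problem.
  \emph{Nederl. Akad. Wetensch., Proc.} {\bf 49} 758--764.
\bibitem{DG} Diaconis,~P., Graham,~R. (2008) Products of universal cycles. In
  \emph{A Lifetime of Puzzles}, A K Peters.
\bibitem{GKSZ} Gao,~A.\,L.\,L., Kitaev,~S., Steiner,~W., Zhang,~P.\,B. (2019)
  On a greedy algorithm to construct universal cycles for permutations.
  \emph{Internat. J. Found. Comput. Sci.} {\bf 30} 61--72. arXiv:1711.10820.
\bibitem{HRW} Holroyd,~A.\,E., Ruskey,~F., Williams,~A. (2012) Shorthand
  universal cycles for permutations. \emph{Algorithmica} {\bf 64} 215--245.
\bibitem{Jo} Johnson,~J.\,R. (2009) Universal cycles for permutations.
  \emph{Discrete Math.} {\bf 309} 5264--5270. arXiv:0710.5611.
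\bibitem{KLSS} Kirsch,~R., Lidick\'y,~B., Sibley,~C., Sprangel,~E. (2022)
  Shortened universal cycles for permutations. arXiv:2204.02910.
\bibitem{RW} Ruskey,~F., Williams,~A. (2010) An explicit universal cycle for
  the $(n-1)$-permutations of an $n$-set. \emph{ACM Trans. Algorithms} {\bf 6}
  Article 45. arXiv:0710.1842.
\end{thebibliography}

\end{document}
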